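\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\E{\mathbb E}
\def\HH{\mathbb H^{p,q}}
\def\HB{\overline{\mathbb H}{}^{p,q}}
\def\la{\langle}
\def\ra{\rangle}
\def\ii{\mathrm i}
\def\div{\operatorname{div}}
\def\sep{\operatorname{sep}}
\def\Re{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title[The Plateau problem in anti-de Sitter space]
{The Plateau problem for spacelike minimal surfaces in anti-de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Plateau problem for discs in anti-de Sitter space of any dimension, and more generally in the pseudo-hyperbolic spaces $\HH$. Every acausal Jordan curve, and every null polygon with spacelike diagonals, bounds a conformal harmonic disc which is a spacelike immersion away from isolated points. The curve may lie in the interior, at infinity, or partly in both, and it need not be rectifiable. For a null $k$-gon at infinity we obtain a complete surface, conformal to $\C$, whose quartic differential is a polynomial of degree $k-4$. This proves the existence of the Alday--Maldacena surfaces in $AdS_5$. We also prove existence and uniqueness for the Dirichlet problem for harmonic maps into $\HH$ from domains of any dimension.
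\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a Riemannian manifold, and let $V=\R^{p,q+1}$ carry its scalar product $\la\cdot,\cdot\ra$ with $p$ positive and $q+1$ negative directions. The quadric
$$
\HH=\{v\in V:\la v,v\ra=-1\}
$$
has signature $(p,q)$ and curvature $-1$. For $q=1$ it is the anti-de Sitter space $AdS_{p+1}$. A map $X:M\to\HH$ is harmonic if it is a critical point of the energy $\frac12\int_M\la\nabla X,\nabla X\ra$, that is, if
\begin{equation}\label{harm}
\Delta X=\lambda X,\qquad \lambda:=\la\nabla X,\nabla X\ra .
\end{equation}
When $M$ is a Riemann surface, $X$ is called conformal if $\la X_z,X_z\ra=0$. The induced metric is then $g=\frac\lambda2|dz|^2$. Wherever $\lambda>0$, a conformal harmonic map is a spacelike immersion with zero mean curvature. Following the usage in physics, we call it a minimal surface. It carries the holomorphic quartic differential
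$$
Q=\la X_{zz},X_{zz}\ra\,dz^4 .
$$

Alday and Maldacena \cite{AM} proposed that gluon scattering amplitudes at strong coupling are computed by minimal surfaces in $AdS_5$ which end on null polygons at infinity. The computations in \cite{AGM,AMSV} rest on the premise that a null $k$-gon with spacelike diagonals bounds a spacelike minimal surface, parametrized by $\C$, on which $Q$ is a polynomial of degree $k-4$. We know of no proof of this for a general polygon. The lack of a proof of the spacelike character is noted in \cite{DJW}. Null polygons with vertices in the interior are studied in \cite{GPV}.

These surfaces are among the motivations of Han, Jost, Liu and Zhao \cite{HJLZ}, who used a parabolic-elliptic flow to construct harmonic maps from surfaces into Lorentzian warped products $N\times\R$ with $N$ compact. For an earlier variational approach see \cite{Greco}, and for regularity see \cite{Zhu,LL}. In these existence results the parametrization of the boundary is prescribed, so the maps are in general neither conformal nor spacelike.

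The Plateau problem in $\HH$ has been studied extensively when the normal bundle is definite. For $q=0$ one can minimize area, as in the work of Anderson \cite{An1,An2} and Ripoll--Tomi \cite{RT}. For $p=2$ the solutions are maximal surfaces. They were constructed by Bonsante--Schlenker \cite{BoS} in $AdS_3$ and by Labourie--Toulisse--Wolf \cite{LTW} for all $q$, and Seppi--Smith--Toulisse \cite{SST} treated submanifolds of dimension $p$. Null polygons for $p=2$ were analyzed by Tamburelli \cite{T}, Tamburelli--Wolf \cite{TW} and Moriani \cite{Mo}.

For a surface in $AdS_n$ with $n\ge4$, the normal bundle is indefinite. Local variations can both raise and lower the area, the Gauss equation gives no curvature bound, and a spacelike surface need not be a graph. Moreover, the induced metric of a conformal harmonic map can degenerate along curves. In this paper we solve the Plateau problem for discs for all $p$ and $q$.

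To state the results, let $\HB$ be the set of rays spanned by vectors $v\ne0$ with $\la v,v\ra\le0$. It is the union of $\HH$ and the boundary at infinity $\partial\HH$, which consists of the null rays. For such vectors put
$$
\rho(v)=\sqrt{-\la v,v\ra},\qquad \sep(v,v')=-\la v,v'\ra-\rho(v)\rho(v').
$$
Two points are \emph{spacelike separated} if $\sep(v,v')>0$. If $v,v'$ are linearly independent and $\sep(v,v')=0$, the rays of their convex combinations form a \emph{null segment}. The function $\rho$ is affine on these convex combinations.

\begin{definition}
A Jordan curve $\Gamma\subset\HB$ is \emph{admissible} if it lies in an open half-space $\{\ell>0\}$, $\ell\in V^*$, and any two distinct points of $\Gamma$ are either spacelike separated or joined by a null segment contained in $\Gamma$.
\end{definition}

There are two main examples. The first is an \emph{acausal} curve, whose points are pairwise spacelike separated. Here one can take $\ell=-\la\cdot,v+v'\ra$ for two distinct points $v,v'$ of the curve. The second is a \emph{null polygon with spacelike diagonals}. It has vertices $v_i\in\HB$, $i\in\mathbb Z/k$, $k\ge4$, with
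\begin{equation}\label{polygon}
\sep(v_i,v_{i+1})=0,\qquad \sep(v_i,v_j)>0\quad\text{for }j\ne i-1,i,i+1 .
\end{equation}
Since $\sep$ is bilinear on each pair of edges, two points which are not on a common edge are spacelike separated, and one can take $\ell=-\la\cdot,\sum v_i\ra$.

Our main result is the following.

\begin{theorem}\label{main}
Let $\Gamma\subset\HB$ be an admissible Jordan curve. There are a closed disc $\overline\Sigma$, a complex structure on its interior $\Sigma$, and a continuous map $X:\overline\Sigma\to\HB$ with the following properties.
\begin{enumerate}
\item $X$ maps $\partial\Sigma$ homeomorphically onto $\Gamma$. The image $X(\Sigma)$ lies in $\HH$ and in the convex cone spanned by $\Gamma$.
\item $X$ is real analytic, harmonic and conformal on $\Sigma$.
\item $X$ is a spacelike immersion outside a closed discrete set $Z\subset\Sigma$. If $\Gamma$ spans a nondegenerate subspace of $V$, the points of $Z$ are branch points, that is, zeros of $dX$.
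\end{enumerate}
\end{theorem}

For polygons at infinity we also determine the conformal type.

\begin{theorem}\label{poly}
Let $\Gamma\subset\partial\HH$ be a null $k$-gon with spacelike diagonals. The map in Theorem \ref{main} can be chosen so that
\begin{enumerate}
\item $g$ is complete, in the sense that every divergent path has infinite length;
\item $\Sigma$ is biholomorphic to $\C$, $Q$ is a polynomial differential of degree $k-4$, and $|Q|^{1/2}/g\to\frac12$ at infinity;
\item $Z$ has at most $(k-4)/2$ points. If the matrix $(\la v_i,v_j\ra)$ is invertible, then $Z$ is empty and $X$ is an embedding.
\end{enumerate}
\end{theorem}

Points $x$ of Minkowski space $\R^{3,1}\subset\partial AdS_5$ are represented by null vectors $v(x)\in\R^{4,2}$ with $-2\la v(x),v(x')\ra=(x-x')^2$. Thus \eqref{polygon} is exactly the kinematic assumption of \cite{AGM}, and Theorem \ref{poly} establishes the premise described above, with finitely many singular points allowed. We do not claim that $Z$ is always empty. Nor do we claim uniqueness, which already fails in hyperbolic $3$-space \cite{An2}.

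With the boundary parametrization prescribed, uniqueness does hold. The next result is an analogue of the theorems of Hamilton \cite{Ham} and Hartman \cite{Har}.

\begin{theorem}\label{dirichlet}
Let $M$ be a compact connected Riemannian manifold of any dimension with nonempty smooth boundary. Let $\phi\in C^{2,\alpha}(\partial M,\HH)$, $0<\alpha<1$, satisfy $\la\phi(s),\phi(t)\ra<0$ for all $s,t\in\partial M$. Then there is exactly one harmonic map $X\in C^{2,\alpha}(M,\HH)$ with boundary values $\phi$ whose image lies in some open half-space $\{\ell>0\}$.
\end{theorem}

Our starting point is to write $X=\sqrt\sigma\,y$, where
\begin{equation}\label{cond}
\div(\sigma\nabla y)=0,\qquad \sigma=-\frac1{\la y,y\ra}.
\end{equation}
As in Hardt--Kinderlehrer--Lin \cite{HKL} and in \cite{HJLZ}, we keep a linear equation as a constraint. Here it is imposed on all components of $y$, and $\sigma$ becomes an independent variable. For smooth strictly acausal curves this gives a coercive functional, which we minimize over $\sigma$ and, following Douglas \cite{Do}, over the parametrizations of the curve. The second variation, complexified in the spirit of \cite{MM} and concentrated at a point, shows that the zeros of $\lambda$ are isolated. To reach general curves we write the solutions as graphs over a fixed convex plane domain by a theorem of Rad\'o--Kneser type. Their conformal structures can degenerate only along whole chords which are mapped to null geodesics. This is reminiscent of the light ray theorem of Bartnik--Simon \cite{BaS}, and it replaces both area and curvature estimates.

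Section 2 contains some basic estimates and constructions. In Section 3 we prove Theorem \ref{dirichlet} and treat smooth curves. Section 4 concerns the zeros of $\lambda$. Theorem \ref{main} is proved in Section 5 and Theorem \ref{poly} in Section 6.

\medskip
\noindent\textbf{Notation:} $\D$ is the unit disc and $\partial=\partial/\partial z$. We fix an orthogonal splitting $V=V^+\oplus V^-$ and a Euclidean norm with $\la v,v\ra=|v^+|^2-|v^-|^2$. In adapted coordinates, $\la v,v\ra=\sum\varepsilon_j(v^j)^2$. The form is extended complex bilinearly. The letter $\E$ denotes any Euclidean space with an additional symmetric bilinear form $\la\cdot,\cdot\ra$, possibly degenerate. Equations \eqref{harm} and \eqref{cond} make sense for maps into $\E$. A map between oriented circles is \emph{monotone} if it is continuous, has degree one and has a nondecreasing lift.

\section{Some basic estimates}

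We first relate \eqref{harm} and \eqref{cond}. For $h>0$ we have
\begin{equation}\label{ground}
\div\big(h^2\nabla(u/h)\big)=h\Delta u-u\Delta h .
\end{equation}

\begin{lemma}\label{reduction}
Let $X$ and $h>0$ be of class $C^2$, with $\la X,X\ra=-1$. Then $y=X/h$ solves \eqref{cond} if and only if $X$ is harmonic and $\Delta h=\lambda h$.
\end{lemma}

\begin{proof}
Here $\sigma=h^2$, so \eqref{cond} says that $\Delta X=(\Delta h/h)X$. Since $\la\Delta X,X\ra=-\lambda$, the factor must equal $\lambda$.
\end{proof}

In particular, for a harmonic map into $\{\ell>0\}$ we may take $h=\ell(X)$. We shall often use that a vector valued solution of $\div(\sigma\nabla y)=0$ takes its values in the convex hull of its boundary values. This is the maximum principle applied to linear functions of $y$.

\begin{lemma}\label{interior}
Suppose the form on $\E$ has norm at most $R$. Let $y\in H^1(\D,\E)$ be a weak solution of \eqref{cond} with $|y|\le R$ and $\la y,y\ra\le-1/R$. Then $y$ is smooth. On each compact set, each derivative of $y$ and $\sigma$ is bounded in terms of $R$, independently of $\dim\E$.
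\end{lemma}

\begin{proof}
The De Giorgi--Nash estimate \cite[Theorem 8.24]{GT} bounds $e\cdot y$ in $C^\beta_{loc}$, uniformly over Euclidean unit vectors $e$. This bounds $y$ and $\sigma$ in $C^\beta_{loc}$. In the same way, by the Schauder estimates, a $C^{j,\beta}_{loc}$ bound for $\sigma$ gives a $C^{j+1,\beta}_{loc}$ bound for $y$, and hence for $\sigma$.
\end{proof}

The next lemma goes back to Rad\'o and Kneser for $\sigma=1$. See \cite{AN} for general coefficients. We include the proof because we need no bounds on $\sigma$ near the boundary.

\begin{lemma}\label{rado}
Let $\sigma>0$ be smooth on a connected Riemann surface $\Sigma$, and consider solutions of $\div(\sigma\nabla u)=0$.
\begin{enumerate}
\item A nonconstant solution which is a $C^1_{loc}$ limit of functions without critical points has no critical points.
\end{enumerate}
Suppose further that $\Sigma$ is the interior of a closed topological disc $\overline\Sigma$, and that the solutions are continuous on $\overline\Sigma$.
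\begin{enumerate}
\item[(2)] If $u$ is nonconstant and all the sets $\{u>c\}\cap\partial\Sigma$ and $\{u<c\}\cap\partial\Sigma$ are connected, then $u$ has no critical points.
\item[(3)] If a solution $\Pi$ with values in $\R^2$ maps $\partial\Sigma$ monotonically onto the boundary of a bounded convex domain $P$, then $\Pi:\Sigma\to P$ is an orientation preserving diffeomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
By Hartman--Wintner \cite{HW}, at a critical point $z=0$ of a nonconstant solution we have $u_z=cz^m+o(|z|^m)$ with $c\ne0$ and $m\ge1$. So the critical point is isolated and has nonzero index, which proves (1).

For (2), suppose $u=0$ at a critical point. There are then four arcs issuing from it on which $u$ is alternately positive and negative. By the maximum principle, each component of $\{u>0\}$ and of $\{u<0\}$ in $\overline\Sigma$ meets $\partial\Sigma$. Hence both sets are connected. Joining the two positive arcs gives a Jordan curve in $\{u\ge0\}$ which separates the negative arcs, a contradiction.

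For (3), apply (2) to all nonzero linear functions of $\Pi$. This shows that $\Pi$ is a local diffeomorphism. Its image is open and lies in $\overline P$, hence in $P$. The map $\Pi:\Sigma\to P$ is proper, so it is a covering and therefore a diffeomorphism. Its degree is one.
\end{proof}

Now let $\Gamma$ be admissible. We regard it as a curve in the affine hyperplane $\{\ell=1\}$.

\begin{lemma}\label{domain}
There are a bounded convex domain $P\subset\R^2$ and a homeomorphism $\gamma:\partial P\to\Gamma$ such that
\begin{enumerate}
\item[(a)] $\gamma$ is affine on every segment contained in $\partial P$;
\item[(b)] $\sep(\gamma(s),\gamma(t))>0$ whenever $[s,t]\not\subset\partial P$;
\item[(c)] if $(x,v)$ lies in the convex hull of the graph of $\gamma$ and $x\in P$, then $\la v,v\ra<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parametrize $\Gamma$ by the unit circle. The interiors of the maximal null segments of $\Gamma$ correspond to disjoint open arcs. Their complement has at least three points, since two segments cannot form a Jordan curve. Let $\overline P$ be the convex hull of this complement. Keep the parametrization on the complement, and extend it affinely over the chords which replace the arcs. This gives (a) and (b).

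For (c), write $(x,v)=\sum t_i(s_i,\gamma(s_i))$ with $t_i>0$ and $\sum t_i=1$. All products $\la\gamma(s_i),\gamma(s_j)\ra$ are nonpositive. If $\la v,v\ra=0$, they all vanish, so all segments $[s_i,s_j]$ lie in $\partial P$ by (b). As $x\in P$, the $s_i$ are not collinear. The boundary of their convex hull is then a Jordan curve in $\partial P$, so it equals $\partial P$. By (a), $\Gamma$ lies in the span of the $\gamma(s_i)$, on which the form vanishes. This contradicts (b).
\end{proof}

We shall approximate $\Gamma$ by smooth curves $\phi$ in a quadric $\{\la v,v\ra=-1\}$ which satisfy
\begin{equation}\label{strict}
\la\phi(s)-\phi(t),\phi(s)-\phi(t)\ra\ge c\,|s-t|^2\qquad\text{for some }c>0 .
\end{equation}
Here $|s-t|$ is the distance in $S^1=\R/2\pi\mathbb Z$, which we identify with $\partial P$ by an orientation preserving homeomorphism. The approximation uses extra dimensions.

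\begin{lemma}\label{approx}
There are smooth maps $\gamma_n:S^1\to V_n=V\oplus\R^{N_n,1}$ with $\sup|\gamma_n-\gamma|\to0$, $\ell(\gamma_n)=1$ and $\la\gamma_n,\gamma_n\ra<0$, such that each $\phi_n=\gamma_n/\rho(\gamma_n)$ satisfies \eqref{strict}. Here $\ell$ is extended by zero.
\end{lemma}

\begin{proof}
Let $\gamma_\epsilon$ and $\rho_\epsilon$ be the convolutions of $\gamma$ and $\rho(\gamma)$ with the same nonnegative mollifier at scale $\epsilon=1/n$. Put $r=\rho_\epsilon+\epsilon$ and $\tau^2=\epsilon(2\max\rho(\gamma)+\epsilon+1)$. Averaging the inequality $\sep(\gamma(s),\gamma(t))\ge0$ gives
$$
\kappa(s,t):=-\la\gamma_\epsilon(s),\gamma_\epsilon(t)\ra+\tau^2-r(s)r(t)\ge\epsilon .
$$
The function $m(s)=\sqrt{\kappa(s,s)}$ tends to zero uniformly with $\epsilon$. The function $\log\frac{\kappa(s,t)}{m(s)m(t)}$ is smooth, symmetric and zero on the diagonal. It is therefore at least $-C_\epsilon|s-t|^2$.

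Take an integer $j\ge4(C_\epsilon+1)$. The trigonometric polynomial $\cos^{2j}(s/2)$ has nonnegative Fourier coefficients. Hence there is a smooth curve $e$ in some Euclidean space $\R^N$ with
$$
e(s)\cdot e(t)=\cos^{2j}\tfrac{s-t}2\le \exp\big(-(C_\epsilon+1)|s-t|^2\big).
$$
Put $\gamma_n=(\gamma_\epsilon,me,\tau)$, where the last direction is negative. Then $\rho(\gamma_n)=r$, and
$$
\sep(\gamma_n(s),\gamma_n(t))=\kappa(s,t)-m(s)m(t)\,e(s)\cdot e(t)\ge c_\epsilon|s-t|^2 .
$$
Multiplying by $2/(r(s)r(t))$ gives \eqref{strict}.
\end{proof}

\section{Existence results for regular boundary data}

We begin with the Dirichlet problem. The uniqueness proof exhibits a convexity with respect to the potential $\lambda$, which suggests the minimization used afterwards.

\begin{proof}[\textbf{Proof of Theorem \ref{dirichlet}}]
Let $0<c\le-\la\phi(s),\phi(t)\ra\le C$.

\textbf{Step 1:} Existence. For $\sigma\in C^0(M)$ with $1/C\le\sigma\le1/c$, solve $\div(\sigma\nabla y)=0$ with boundary values $\phi$. The convex hull property gives $c\le-\la y,y\ra\le C$. So $\sigma\mapsto-1/\la y,y\ra$ maps this convex set into itself. The solutions $y$ are bounded in $H^1$ and in some $C^\beta(M)$ \cite[Theorem 8.29]{GT}. The map is therefore compact, and it is continuous by uniqueness for the linear problem. Schauder's fixed point theorem gives a solution of \eqref{cond}. The Schauder estimates give successively $y\in C^{1,\beta}$, $C^{2,\beta}$ (for small $\beta$) and $C^{2,\alpha}$. By Lemma \ref{reduction}, $X=\sqrt\sigma y$ is harmonic. It has boundary values $\phi$, and $-\la X,\phi(s)\ra>0$ for any fixed $s$.

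\textbf{Step 2:} Uniqueness. Let $X_0,X_1$ be two solutions, with potentials $\lambda_0,\lambda_1$. Put $b=\lambda_1-\lambda_0$ and $L_t=-\Delta+\lambda_0+tb$ for $0\le t\le1$. The half-space condition gives positive solutions for $L_0$ and $L_1$. By \eqref{ground}, both operators are positive definite on $H^1_0$. Hence so is $L_t$, and it satisfies the maximum principle. Let $G$ be its Dirichlet Green operator, and let $u_f$ solve $L_tu_f=0$ with boundary values $f$. The bilinear form
$$
I(f,f')=\int_M b\,u_f\,G(bu_{f'})
$$
is continuous on $C^0(\partial M)$.

We claim that $I(f,f')\ge0$ for $f,f'\ge0$. We may assume that $f,f'$ are smooth and positive. Write $u=u_f$, $v=u_{f'}$ and $G(bv)=v\zeta$. Then $bv^2=-\div(v^2\nabla\zeta)$ and $\div(v^2\nabla(u/v))=0$. Since $\zeta=0$ on $\partial M$,
$$
I(f,f')=\int uv|\nabla\zeta|^2+\frac12\int v^2\,\nabla\frac uv\cdot\nabla\zeta^2=\int uv|\nabla\zeta|^2\ge0 .
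$$
Approximate $\phi$ uniformly by maps $\sum_i\chi_i\phi(s_i)$, where $(\chi_i)$ is a partition of unity. The claim then gives $-\sum_j\varepsilon_jI(\phi^j,\phi^j)\ge cI(1,1)$.

Let $L_tX_t=0$ with boundary values $\phi$. Then $\partial_tX_t=-G(bX_t)$, so
$$
\frac d{dt}\int b\la X_t,X_t\ra=-2\sum_j\varepsilon_jI(\phi^j,\phi^j)\ge2cI(1,1).
$$
The right side is positive unless $b\equiv0$. But the integral equals $-\int b$ at both $t=0$ and $t=1$. Hence $b\equiv0$ and $X_0=X_1$.
\end{proof}

We turn to the Plateau problem. The following definition records the second variation inequality that we shall obtain. It is different from stability for the area. In a conformal coordinate we write $L=-\Delta+\lambda$.

\begin{definition}\label{defstable}
A conformal harmonic map $X$ is \emph{stable} if each point is the centre of a coordinate disc $U$, with $X$ smooth on $\overline U$, for which the following holds. There is a bounded real self-adjoint operator $G$ on $L^2(U)$, with $GLu=u$ for all $u\in C_c^\infty(U)$, such that
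\begin{equation}\label{stab}
\mathcal H(\mu,\nu):=\int_U\la\mu X_z,\overline{\mu X_z}\ra-4\int_U\la G\Phi,\overline\Phi\ra\ge0,
\qquad \Phi=\partial(\mu X_z)+\nu X,
\end{equation}
for all $\mu,\nu\in C_c^\infty(U,\C)$. Here $G$ acts on each component.
\end{definition}

\begin{proposition}\label{douglas}
Let $\phi:S^1\to\HH$ be smooth and satisfy \eqref{strict}. There are a monotone map $\theta:S^1\to S^1$ and a stable conformal harmonic map $X\in C^0(\overline\D,\HH)\cap C^\infty(\D)$ with boundary values $\phi\circ\theta$. Its image lies in the convex cone spanned by $\phi(S^1)$. Moreover:
\begin{enumerate}
\item There is a solution $h\in C^0(\overline\D)$ of $Lh=0$ with $0<h\le1$ and $h=1$ on $S^1$.
\item Inequality \eqref{stab} holds in every relatively compact conformal coordinate disc. Here $Gf$ is the solution of $Lu=f$ on $\D$ which vanishes continuously on $S^1$, with $f$ regarded as a density and extended by zero.
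\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{strict}, $1\le-\la\phi(s),\phi(t)\ra\le C_0$ for some $C_0$. Fix $\Lambda$ with $e^{2(\Lambda-1)}>C_0$. Consider pairs $(w,\theta)$, where $w\in H^1_0(\D)$, $|w|\le\Lambda$, and $\theta$ is monotone with $\phi\circ\theta\in H^{1/2}(S^1)$. For such a pair let $y\in H^1\cap C^0(\overline\D)$ solve
\begin{equation}\label{constraint}
\div(e^{2w}\nabla y)=0,\qquad y|_{S^1}=\phi\circ\theta .
\end{equation}
The convex hull property gives $1\le-\la y,y\ra\le C_0$. Define
$$
F(w,\theta)=\int_\D|\nabla w|^2+e^{2w}\la\nabla y,\nabla y\ra .
$$

\textbf{Step 1:} $F$ attains its minimum.

We first find a smooth map $f:V^+\to V^-$ with $\phi^-=f(\phi^+)$ and $\|Df\|\le\kappa<1$. By \eqref{strict}, $\phi^+$ is an embedding and $\phi^-\circ(\phi^+)^{-1}$ has Lipschitz constant less than one. Compose this map with the nearest point projection onto $\phi^+(S^1)$. The derivative of the result has norm less than one on the curve. By compactness, its Lipschitz constant is less than one on a small neighbourhood $N$ of the curve. Kirszbraun's theorem extends it to a map $f_1$ on $V^+$ with the same Lipschitz constant. Now take $f=\chi f_1+(1-\chi)f_2$, where $\chi\in C_c^\infty(N,[0,1])$ equals one near the curve and $f_2$ is a sufficiently fine mollification of $f_1$.

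By Dirichlet's principle for $y^-$,
\begin{equation}\label{compare}
F(w,\theta)\ge\int|\nabla w|^2+e^{2w}\big(|\nabla y^+|^2-|Df(y^+)\nabla y^++\nabla\zeta|^2\big)
\end{equation}
for all $\zeta\in H^1_0(\D,V^-)$, with equality for $\zeta=y^--f(y^+)$. Taking $\zeta=0$ gives $\int e^{2w}|\nabla y^-|^2\le\kappa^2\int e^{2w}|\nabla y^+|^2$. Hence
$$
F(w,\theta)\ge\int|\nabla w|^2+c\int|\nabla y|^2 .
$$

Let $(w_n,\theta_n)$ be a minimizing sequence. As $F$ is conformally invariant, we may impose a three point condition on $\theta_n$. The Courant--Lebesgue lemma \cite[Chapter III]{Co} says that maps with bounded Dirichlet integral, whose boundary values are monotone onto a fixed Jordan curve and satisfy a three point condition, have equicontinuous boundary values. We apply it to $y_n^+$. After passing to a subsequence, $\theta_n\to\theta$ uniformly, and $(w_n,y_n)\to(w,y)$ weakly in $H^1$ and almost everywhere. The limit satisfies \eqref{constraint}.

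Apply \eqref{compare} to $(w_n,\theta_n)$ with the fixed function $\zeta=y^--f(y^+)$. The integrand is a convex quadratic polynomial in $(\nabla w_n,\nabla y_n^+)$, and $e^{2w_n}$ and $Df(y_n^+)$ converge boundedly almost everywhere. Bound the integrand below by its tangent plane at $(\nabla w,\nabla y^+)$. Dominated convergence then gives $F(w,\theta)\le\liminf F(w_n,\theta_n)$.

\textbf{Step 2:} The minimizer gives a harmonic map.

Let $\zeta\in H^1_0\cap L^\infty$ be a scalar function. Replacing $w$ by $w+t\zeta$ changes $y$ by $O(t)$ in $H^1_0$, and by \eqref{constraint} this change does not contribute to $F$ at first order. Testing \eqref{constraint} with $\zeta y$, we obtain
$$
\frac d{dt}\Big|_{t=0}F(w+t\zeta,\theta)=2\int\nabla w\cdot\nabla\zeta+2\int\zeta e^{2w}\la\nabla y,\nabla y\ra=-\int e^{2w}\nabla\zeta\cdot\nabla\zeta_0,
$$
where $\zeta_0=e^{-2w}+\la y,y\ra\in H^1_0\cap L^\infty$. By the choice of $\Lambda$, we have $\zeta_0<0$ where $w>\Lambda-1$, and $\zeta_0>0$ where $w<1-\Lambda$. So $|w+t\zeta_0|\le\Lambda$ for small $t>0$, and minimality gives $\zeta_0=0$.

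Thus $y$ solves \eqref{cond} with $\sigma=e^{2w}$, and $1-\Lambda<w\le0$. Put $h=e^w$ and $X=hy$. By Lemmas \ref{reduction} and \ref{interior}, $X$ is smooth and harmonic, and (1) holds.

\textbf{Step 3:} $X$ is conformal and stable.

Let $\mathcal A=H^1\cap L^\infty$ and $\mathcal A_0=H^1_0\cap L^\infty$. Then $h,X\in\mathcal A$ and $\lambda\in L^1$. For a bounded function $f$ of compact support put $Gf=hv$, where $v\in H^1_0\cap C^0(\overline\D)$ solves $-\div(h^2\nabla v)=hf$. By \eqref{ground}, this is the operator in (2). It is symmetric, takes values in $\mathcal A_0$, is bounded on $L^2$, and satisfies $GLu=u$ on $C_c^\infty$.

Given $\mu=\mu_1+\ii\mu_2$ and $\nu$ in $C_c^\infty(\D,\C)$, put
$$
S=\begin{pmatrix}\mu_1&\mu_2\\ \mu_2&-\mu_1\end{pmatrix},\quad a=e^{tS},\quad b=-4\Re\nu,\quad Tu=-\div((a-I)\nabla u)+tbu .
$$
By the interior Schauder estimates, $TG$ has norm $O(t)$ on the $C^{1/2}$ functions supported in a fixed compact set containing the supports of $\mu$ and $\nu$. For small $t$ define
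$$
h_t=h-G(1+TG)^{-1}Th,\qquad X_t=X-G(1+TG)^{-1}TX .
$$
Both are annihilated by $L+T$, and $h_t\to h$ uniformly as $t\to0$. So $w_t=\log h_t$ belongs to $H^1_0$ and satisfies $|w_t|\le\Lambda$. The map $y_t=X_t/h_t$ solves $\div(h_t^2a\nabla y_t)=0$ with boundary values $\phi\circ\theta$.

There is an orientation preserving diffeomorphism of $\overline\D$ which is conformal from the standard metric to the metric $a^{-1}$. Since $\det a=1$, pulling back $(w_t,\theta)$ by it gives a competitor. Hence
\begin{equation}\label{min}
F_t:=\int a\nabla w_t\cdot\nabla w_t+h_t^2\la a\nabla y_t,\nabla y_t\ra\ \ge\ F_0 .
\end{equation}

To compute $F_t$, let $J(u,v)=\int a\nabla u\cdot\nabla v+(\lambda+tb)uv$ on $\mathcal A$, and extend $J$ to $V$-valued maps by means of $\la\cdot,\cdot\ra$. Every element of $\mathcal A_0$ is a limit, in $H^1$ and boundedly almost everywhere, of test functions. So $J(h_t,\cdot)$ and $J(X_t,\cdot)$ vanish on $\mathcal A_0$. Since $h_t\la y_t,y_t\ra+1/h_t\in\mathcal A_0$,
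\begin{align*}
J(X_t,X_t)&=\int h_t^2\la a\nabla y_t,\nabla y_t\ra+J\big(h_t,h_t\la y_t,y_t\ra\big)\\
&=\int h_t^2\la a\nabla y_t,\nabla y_t\ra-J(h_t,1/h_t)=F_t-\int(\lambda+tb).
\end{align*}
On the other hand, $\la X,X\ra=-1$ gives
$$
J(X_t,X_t)=J(X,X_t)=\int\la a\nabla X,\nabla X\ra-\int(\lambda+tb)+\int\la TX,X_t-X\ra .
$$
Therefore \eqref{min} becomes
$$
\int\la(a-I)\nabla X,\nabla X\ra\ge\int\la TX,G(1+TG)^{-1}TX\ra .
$$
Now $a-I=tS+\frac{t^2}2|\mu|^2I+O(t^3)$, and $S\nabla u\cdot\nabla v=4\Re(\mu u_zv_z)$ for real $u,v$. In particular $TX=-4t\Re\Phi+O(t^2)$. The terms of order $t$ give $\Re\int\mu\la X_z,X_z\ra=0$, so $X$ is conformal. The terms of order $t^2$ give
$$
\frac12\int\lambda|\mu|^2\ge16\int\la G\Re\Phi,\Re\Phi\ra .
$$
Add the same inequality for $(\ii\mu,\ii\nu)$ and use $\lambda=4\la X_z,\overline{X_z}\ra$. This gives \eqref{stab}. The inequality is independent of the conformal coordinate if $\mu$ is regarded as a Beltrami differential and $\nu,\Phi$ as densities.
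\end{proof}

\section{Behavior of degenerate points}

In this section we show that stability forces the zeros of $\lambda$ to be isolated. The key is a cancellation between the two terms of \eqref{stab}. Let $U=\{|z|<3r\}$ and $G$ be as in Definition \ref{defstable}. Write $(\cdot,\cdot)$ for the Hermitian product of $L^2(U)$, and put
$$
\mathcal B(\varphi,\psi)=(\varphi,\psi)-4(G\partial\varphi,\partial\psi).
$$

\begin{lemma}\label{cancel}
For smooth $\varphi,\psi$ supported in $\{|z|<r\}$,
$$
|\mathcal B(\varphi,\psi)|\le C\|\varphi\|_{L^{8/7}}\|\psi\|_{L^{8/7}} .
$$
\end{lemma}

\begin{proof}
Let $N\varphi$ be the convolution of $\varphi$ with $-1/(4\pi z)$. Then $\bar\partial N\varphi=-\varphi/4$ and $-\Delta N\varphi=\partial\varphi$. Choose $\chi\in C_c^\infty(U)$ equal to one on $\{|z|\le2r\}$. We have $L(\chi N\varphi)=\partial\varphi+R\varphi$, where
$$
R\varphi=(\lambda\chi-\Delta\chi)N\varphi-2\nabla\chi\cdot\nabla N\varphi .
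$$
The kernel $1/z$ lies in $L^{8/5}_{loc}$, and it is smooth at distance at least $r$ from the origin. By Young's inequality, $\|\chi N\varphi\|_{L^2}+\|R\varphi\|_{L^2}\le C\|\varphi\|_{L^{8/7}}$. Applying $G$ gives $G\partial\varphi=\chi N\varphi-GR\varphi$, so also $\|G\partial\varphi\|_{L^2}\le C\|\varphi\|_{L^{8/7}}$. Finally,
$$
(G\partial\varphi,\partial\psi)=(N\varphi,\partial\psi)-(R\varphi,G\partial\psi)=\tfrac14(\varphi,\psi)-(R\varphi,G\partial\psi).
$$
Thus $\mathcal B(\varphi,\psi)=4(R\varphi,G\partial\psi)$, and the estimate follows.
\end{proof}

In a conformal coordinate, \eqref{harm} is an analytic elliptic system, so its smooth solutions are real analytic \cite{Mor}.

\begin{proposition}\label{isolated}
Let $X:\Sigma\to\HH$ be a stable conformal harmonic map of a connected Riemann surface, with $\la X(z),X(z')\ra\not\equiv-1$. Let $W$ be the linear span of $X(\Sigma)$, and let $\hat X$ be the projection of $X$ to $W/(W\cap W^\perp)$. Then the zeros of $\lambda$ are isolated. In a coordinate centred at a zero,
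\begin{equation}\label{branch}
\hat X_z=A_mz^m+O(|z|^{m+1})\qquad\text{with }m\ge1,\ A_m\ne0 .
\end{equation}
\end{proposition}

\begin{proof}
Suppose $\lambda(0)=0$. Put $A=X_z(0)$, so that $\la A,\overline A\ra=0$. Let $\mu_\epsilon(z)=\epsilon^{-2}\mu(z/\epsilon)$, where $\mu$ is a real test function with integral one. Then
$$
\|\mu_\epsilon\|_{L^{8/7}}=O(\epsilon^{-1/4}),\qquad\|\mu_\epsilon(X_z-A)\|_{L^{8/7}}=O(\epsilon^{3/4}).
$$
By Lemma \ref{cancel},
$$
\mathcal H(\mu_\epsilon,0)=\sum_j\varepsilon_j\mathcal B(\mu_\epsilon X^j_z,\mu_\epsilon X^j_z)=\la A,\overline A\ra\,\mathcal B(\mu_\epsilon,\mu_\epsilon)+O(\epsilon^{1/2})\longrightarrow0 .
$$
The Hermitian form $\mathcal H$ is nonnegative. By the Cauchy--Schwarz inequality, the $\mathcal H$-product of $(0,\nu)$ and $(\mu_\epsilon,0)$ tends to zero for each fixed $\nu$.

Since $G$ is self-adjoint, $LGf=f$ in the sense of distributions. By interior $W^{2,4}$ estimates, $f\mapsto(\bar\partial Gf)(0)$ is a continuous functional on $L^4(U)$. It is not zero, as one sees by taking $f=Lu$. The $\mathcal H$-product above equals
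$$
4\int\mu_\epsilon\la\bar\partial G(\nu X),\overline{X_z}\ra\ \longrightarrow\ 4\,\bar\partial G\big(\nu\la X,\overline A\ra\big)(0).
$$
So the functional vanishes on all functions $\nu\la X,\overline A\ra$. If the analytic function $\la X,\overline A\ra$ were not identically zero, it would be nonzero almost everywhere, and these functions would be dense in $L^4(U)$. Hence $\la X,\overline A\ra\equiv0$ on $\Sigma$. This means that $\hat X_z(0)=0$.

We have shown that every zero of $\lambda$ is a zero of $\hat X_z$. By assumption $\hat X$ is not constant. Let $m\ge1$ be the vanishing order of $\hat X_z$ at $0$. Then
$$
\bar\partial\hat X_z=\la\hat X_z,\overline{\hat X_z}\ra\hat X=O(|z|^{2m}),
$$
so the lowest order term of $\hat X_z$ is holomorphic. This proves \eqref{branch}, and the zero is isolated.
\end{proof}

\begin{corollary}\label{positive}
The map in Proposition \ref{douglas} satisfies $\lambda\ge0$.
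\end{corollary}

\begin{proof}
By \eqref{strict}, Proposition \ref{isolated} applies. The zeros of $\lambda$ are isolated, so $\lambda$ does not change sign. If $\lambda\le0$, then $h$ is superharmonic and hence $h\ge1$. As $h\le1$, we get $h\equiv1$ and $\lambda\equiv0$, a contradiction.
\end{proof}

\section{Compactness and general existence results}

The limit surface may have a different conformal type from its approximations, so we do not keep the conformal parametrization by $\D$. Instead we use a bounded convex domain $P\subset\R^2$, with coordinates $x^1,x^2$, as a common parameter domain.

\begin{definition}
A \emph{minimal graph} over $P$ is a pair $(y,a)$ of the following kind. The map $y\in C^0(\overline P,\E)\cap C^\infty(P,\E)$ satisfies $\la y,y\ra<0$ in $P$, and $a$ is a smooth field of positive symmetric matrices of determinant one on $P$. With $\sigma=-1/\la y,y\ra$, the map $y$ and the functions $x^1,x^2$ solve
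\begin{equation}\label{graph}
\div(\sigma a\nabla u)=0,
\end{equation}
and $X=\sqrt\sigma y$ is conformal for the metric $a^{-1}$.
\end{definition}

We give $P$ the complex structure of $a^{-1}$. By Lemma \ref{reduction}, $X$ is then a conformal harmonic map.

For a continuous map $y:\overline P\to\E$, put $\Omega=\{x\in P:\la y,y\ra<0\}$. A \emph{light chord} of $y$ is a connected component of the intersection of $\Omega$ with a line, on which $y$ is affine and
\begin{equation}\label{light}
\la y,y'\ra^2=\la y,y\ra\la y',y'\ra .
\end{equation}
Here the prime denotes the derivative along the line. Condition \eqref{light} is equivalent to $\la X',X'\ra=0$.

\begin{proposition}\label{compact}
Let $(y_n,a_n)$ be minimal graphs over $P$ with values in Euclidean spaces $\E_n\supset\E$. Suppose that the forms on $\E_n$ are uniformly bounded, and that their restrictions to $\E$ converge to the form on $\E$. Suppose also that $\sup_{\partial P}|y_n-\gamma|\to0$, where $\gamma:\partial P\to\E$ is continuous and is affine on every segment in $\partial P$.

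Then a subsequence of $y_n$ converges uniformly on $\overline P$ to a map $y$ whose graph lies in the convex hull $K$ of the graph of $\gamma$. If $y$ has no light chord, then a further subsequence of $(y_n,a_n)$ converges in $C^\infty_{loc}(\Omega)$.
\end{proposition}

\begin{proof}
\textbf{Step 1:} Uniform convergence.

The convex hull property, applied to $(x,y_n)$, shows that $y_n(x)$ lies within distance $\sup_{\partial P}|y_n-\gamma|$ of the fibre of $K$ over $x$. In particular, the component of $y_n$ in the Euclidean orthogonal complement of $\E$ tends to zero uniformly. Since $\gamma$ is affine on segments, the fibre of $K$ over $s\in\partial P$ is $\{\gamma(s)\}$.

Fix $\epsilon>0$ and a smooth map $\varphi:\R^2\to\E$ with $|\varphi-\gamma|<\epsilon$ on $\partial P$. By compactness of $K$, there is a smooth convex domain $P'\Subset P$, with positive boundary curvature, such that $|y_n-\varphi|<2\epsilon$ on $\overline P\setminus P'$ for large $n$. Let $v_n$ solve the $n$-th equation \eqref{graph} in $P'$ with boundary values $\varphi$, and put $v_n=\varphi$ outside $P'$. By the maximum principle, $|y_n-v_n|\le2\epsilon$ on $\overline P$.

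There is a constant $C=C(\varphi,P')$ such that for $|\xi|\ge C$ each function $\varphi^j-\xi\cdot x$ has exactly two critical points on $\partial P'$. By Lemma \ref{rado}(2), $v_n^j-\xi\cdot x$ has no critical point in $P'$. Hence $|\nabla v_n^j|\le C$ there. So, for every $\epsilon$, the $y_n$ are eventually within $2\epsilon$ of a bounded and uniformly Lipschitz family. We may therefore pass to a uniformly convergent subsequence, which we now fix.

\textbf{Step 2:} A local alternative.

Let $x_n\to x_0\in\Omega$, possibly along a subsequence. Choose a round disc $B\Subset\Omega$ with centre $x_0$ and radius $r$. Let $\psi_n:\overline\D\to\overline B$ be a diffeomorphism which is holomorphic for $a_n$ and satisfies $\psi_n(0)=x_n$. Then
\begin{equation}\label{dilat}
a_n\circ\psi_n=D\psi_nD\psi_n^T/\det D\psi_n .
\end{equation}
The maps $Y_n=y_n\circ\psi_n$ satisfy the hypotheses of Lemma \ref{interior} with a uniform $R$, and $\psi_n$ solves the same linear equation as $Y_n$. Along a subsequence, $\psi_n\to\psi$ and $Y_n\to Y=y\circ\psi$ in $C^\infty_{loc}(\D)$. (The components outside $\E$ tend to zero with all derivatives, by interpolation.) Both limits solve $\div(\sigma\nabla u)=0$ with $\sigma=-1/\la Y,Y\ra$, and $\sqrt\sigma Y$ is conformal.

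We claim that $\psi$ is not constant. Divide $\partial B$ into $N$ equal arcs. One of them has a preimage under $\psi_n$ of length at least $2\pi/N$. Let $s_n\in S^1$ be the midpoint of this preimage. The equations for $\psi_n$ are uniformly elliptic on all of $\D$. So the boundary oscillation estimate \cite[Theorem 8.27]{GT} gives, for small $\delta$,
$$
|\psi_n((1-\delta)s_n)-\psi_n(s_n)|\le Cr\big(N^{-1}+(N\delta)^\beta\big),
$$
with $C$ and $\beta>0$ independent of $n,N,\delta$. Choose $N$, and then $\delta$, so that the right side is at most $r/2$. Then $|\psi-x_0|\ge r/2$ somewhere on $\{|z|=1-\delta\}$, while $\psi(0)=x_0$. This proves the claim.

There are now two cases.

(i) $\det D\psi(0)\ne0$. Then $\psi_n^{-1}$ converges smoothly near $x_0$. Hence so do $y_n$ and, by \eqref{dilat}, $a_n$.

(ii) $\det D\psi(0)=0$. Some nonzero linear function of $\psi$ has a critical point, so it is constant by Lemma \ref{rado}(1). Thus $\psi=x_0+\tau e$, where $e$ is a unit vector and $\tau$ is a nonconstant scalar solution with $\tau(0)=0$. By Lemma \ref{rado}(1) again, $\tau$ has no critical points. So $c(s)=y(x_0+se)$ is smooth near $s=0$, and
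$$
0=\div(\sigma\nabla c(\tau))=\sigma|\nabla\tau|^2c''(\tau).
$$
Conformality gives $\tau_z^2\la X',X'\ra=0$. Hence $c$ is affine near $0$ and satisfies \eqref{light}. Finally, by \eqref{dilat},
\begin{equation}\label{direction}
\frac{a_n}{\operatorname{tr}a_n}(\psi_n(z))\to e\otimes e\qquad\text{for every }z\in\D .
\end{equation}

\textbf{Step 3:} Case (ii) produces a light chord.

Let $\mathcal S$ be the set of pairs $(x,e)$, with $x\in\Omega$ and $|e|=1$, such that along some subsequence there are points $x_n\to x$ with $(a_n/\operatorname{tr}a_n)(x_n)\to e\otimes e$. This set is closed in $\Omega\times S^1$.

Let $(x_0,e)\in\mathcal S$, and apply Step 2 to the corresponding points $x_n$. Case (i) cannot occur. By \eqref{direction} at $z=0$, the direction in case (ii) is $\pm e$. The range of $\tau$ is a neighbourhood of $0$, so \eqref{direction} also gives $(x_0+se,e)\in\mathcal S$ for small $|s|$. By connectedness, $(x,e)\in\mathcal S$ for all $x$ in the component of $\Omega\cap(x_0+\R e)$ containing $x_0$. By Step 2, this component is a light chord.

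So if there is no light chord, then $\mathcal S$ is empty and case (i) always occurs. Since the sequence $x_n$ in Step 2 was arbitrary, $y_n$ and $a_n$ are locally uniformly bounded in $\Omega$ with all their derivatives. The Arzel\`a--Ascoli theorem completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
\textbf{Step 1:} Construction of $X$.

Take $P,\gamma$ from Lemma \ref{domain} and $\gamma_n,\phi_n$ from Lemma \ref{approx}. Let $X_n,\theta_n$ be given by Proposition \ref{douglas} for $\phi_n$. The function $\ell(X_n)$ is continuous and positive on $\overline\D$. Put $\sigma_n=\ell(X_n)^2$, and let $\Pi_n\in C^0(\overline\D,\R^2)$ solve
$$
\div(\sigma_n\nabla\Pi_n)=0,\qquad\Pi_n|_{S^1}=\theta_n:S^1\to\partial P .
$$
By Lemma \ref{rado}(3), $\Pi_n:\D\to P$ is a diffeomorphism. Let $a_n$ represent the complex structure transported to $P$, and put
$$
y_n=\frac{X_n}{\ell(X_n)}\circ\Pi_n^{-1}.
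$$
The map $\Pi_n:\overline\D\to\overline P$ is a quotient map, and $X_n/\ell(X_n)=\gamma_n\circ\theta_n$ on $S^1$. So $y_n$ extends continuously to $\overline P$ with boundary values $\gamma_n$. By Lemma \ref{reduction}, $(y_n,a_n)$ is a minimal graph.

Apply Proposition \ref{compact} with $\E_n=V_n$ and $\E=V$. By Lemma \ref{domain}(c), $\Omega=P$. A light chord would have endpoints $s,t\in\partial P$ with
$$
\la\gamma(s),\gamma(t)\ra^2=\rho(\gamma(s))^2\rho(\gamma(t))^2,
$$
contrary to Lemma \ref{domain}(b). Hence a subsequence converges, smoothly on compact subsets of $P$, to a minimal graph $(y,a)$ with values in $\{\ell=1\}\subset V$ and boundary values $\gamma$. Let $\Sigma$ be $P$ with the limit complex structure, and let $X$ be the ray of $y$. Then (1) and (2) hold, and $\lambda\ge0$ by Corollary \ref{positive}.

\textbf{Step 2:} $X$ is stable.

Fix $x_0\in P$, and take the maps $\psi_n\to\psi$ from Step 2 of the preceding proof, with $x_n=x_0$. We are in case (i). So, on a small disc $U$ about $0$, $\psi$ is a conformal chart of $\Sigma$ and $\Pi_n^{-1}\circ\psi_n$ is a conformal chart of $\D$. In these charts $X_n\to X$ smoothly on $\overline U$, and $\Pi_n=\psi_n$. Let $G_n$ be the operators on $L^2(U)$ from Proposition \ref{douglas}(2).

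Choose $R$ with $P\subset\{|x|<R\}$. The function $\beta_n=R^2-|\Pi_n|^2$ is nonnegative on $\overline\D$, and
$$
-\div(\sigma_n\nabla\beta_n)=2\sigma_n|\nabla\Pi_n|^2\ge0 .
$$
On $U$ the right side is bounded below by a positive constant independent of $n$. For $f\in C_c^\infty(U)$, the function $v=G_nf/\sqrt{\sigma_n}$ solves $-\div(\sigma_n\nabla v)=\sqrt{\sigma_n}f$ and vanishes on $S^1$. The maximum principle gives $|v|\le C\|f\|_{L^\infty}\beta_n$. Hence the $G_n$ are uniformly bounded on $L^\infty(U)$. By symmetry they are uniformly bounded on $L^1(U)$, and by interpolation on $L^2(U)$.

A subsequence converges in the weak operator topology to a bounded real self-adjoint operator $G$. Since $X_n\to X$ smoothly, the identity $G_nL_nu=u$ and inequality \eqref{stab} pass to the limit. Note that the components of $X_n$ outside $V$ contribute $o(1)$ to \eqref{stab}, because their Euclidean norm tends to zero in $C^2(\overline U)$. So $X$ is stable.

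\textbf{Step 3:} If $\la X(x),X(x')\ra\equiv-1$, then $\sep(y(x),y(x'))=0$ on $\overline P\times\overline P$, contrary to Lemma \ref{domain}(b). So Proposition \ref{isolated} applies. By (1), the span of $X(\Sigma)$ equals the span of $\Gamma$. This gives (3), with $Z=\{\lambda=0\}$.
\end{proof}

\section{Null polygons}

We now prove Theorem \ref{poly}. We rescale the surface near the polygon and show that every limit is the flat surface spanning a null quadrilateral in $AdS_3$, which is the four cusp solution of \cite{AM}. This surface also serves as the model at infinity when $p=2$ \cite{T,TW,Mo}.

\begin{proof}[\textbf{Proof of Theorem \ref{poly}}]
Put $v_i'=v_i+n_i\in V\oplus\R^{k,k}$, where the $n_i$ form a basis of a totally isotropic subspace of $\R^{k,k}$. The $v_i'$ are linearly independent and have the same products as the $v_i$. Apply the construction of Section 5 to the polygon with vertices $v_i'$, choosing $\ell$ with $\ell(v_i')=1$. Then $P$ is a convex $k$-gon, whose vertices $p_i$ we take in counterclockwise order. The solution has the form $\sum u_iv_i'$. We set
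$$
X=\sum u_iv_i,\qquad H=\sum u_i,\qquad c_{ij}=-\la v_i,v_j\ra .
$$
All scalar products are unchanged, so $X$ satisfies the conclusions of Theorem \ref{main} for $\Gamma$, as well as \eqref{branch}. We have
\begin{equation}\label{ui}
u_i\ge0,\qquad\Delta u_i=\lambda u_i,\qquad\sum_{i,j}c_{ij}u_iu_j=1 .
\end{equation}
The function $H$ tends to infinity at $\partial P$. The quotient $u_i/H$ extends continuously to $\overline P$. Its boundary function $\gamma^i$ is affine on each edge, with $\gamma^i(p_j)=\delta_{ij}$.

\textbf{Step 1:} Rescaling.

Let $x_n\to\partial P$. After passing to a subsequence and rotating the indices, $(u_i+u_{i+1})(x_n)$ is largest for $i=1$. So $u_0\le u_2$ and $u_3\le u_1$ at $x_n$. Define constants, depending on $n$, by
\begin{gather*}
\alpha_1=\max(u_1(x_n),1),\qquad\alpha_2=\max(u_2(x_n),1),\\
\alpha_0=1/\alpha_2,\qquad\alpha_3=1/\alpha_1,\qquad\alpha_j=1/\max(\alpha_1,\alpha_2)\ \text{ for all other }j .
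\end{gather*}
We may assume that one of $\alpha_1,\alpha_2$ tends to infinity. By \eqref{ui}, $u_iu_j$ is bounded when $i,j$ are distinct and nonadjacent. It follows that all the functions $\tilde u_i=u_i/\alpha_i$ are bounded at $x_n$. For instance, $u_0^2\le u_0u_2\le C$ at $x_n$, so $u_0(x_n)\alpha_2$ is bounded.

On $\R^k$ consider the forms $\la w,w\ra_n=-\sum c_{ij}\alpha_i\alpha_jw_iw_j$. Their coefficients are bounded, and those with $i,j\notin\{1,2\}$ tend to zero. For each $j\notin\{1,2\}$ there is $i\in\{1,2\}$ with $c_{ij}>0$ and $\alpha_i\alpha_j=1$. So a subsequence of the forms converges to
$$
\la w,w\ra=-w_1w_1^*-w_2w_2^* .
$$
Here $w_1^*,w_2^*$ are linear combinations of the $w_j$, $j\ne1,2$, with nonnegative coefficients, and each of these $w_j$ occurs in $w_1^*+w_2^*$ with positive coefficient.

By \eqref{ground} and Lemma \ref{rado}(3), $\Pi_n=\sum\tilde u_ip_i/\sum\tilde u_i$ is an orientation preserving diffeomorphism of $P$. Transporting $\tilde u/\sum\tilde u_i$ and the complex structure by $\Pi_n$ gives a minimal graph $(y_n,a_n)$ for the form $\la\cdot,\cdot\ra_n$. Its boundary values are $(\gamma^i)$, independently of $n$.

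Apply Proposition \ref{compact}. The limit satisfies $\la y,y\ra=0$ on $\partial P$, and hence on all of $\partial\Omega$. On a light chord, $\la y,y\ra$ would be a nonzero polynomial of degree at most two, with vanishing discriminant and two distinct roots. So there is no light chord, and we may assume that the convergence is smooth in $\Omega$. Since $\tilde u(x_n)$ is bounded, we may also assume that $\Pi_n(x_n)\to x_*\in\Omega$.

Let $\Omega_*$ be the component of $\Omega$ containing $x_*$, and let $U_i=\lim\tilde u_i\circ\Pi_n^{-1}$ on $\Omega_*$. Then $(U_1,U_1^*,U_2,U_2^*)$ is a conformal harmonic map into the quadric $U_1U_1^*+U_2U_2^*=1$, which is $AdS_3$. Its four components are nonnegative, and their sum tends to infinity at $\partial\Omega_*$.

\textbf{Step 2:} The limit is flat.

By the strong maximum principle, each of the four components is positive or identically zero. Suppose, say, that $U_1$ or $U_1^*$ vanishes identically. Then $U_2U_2^*=1$, and conformality shows that $U_2$ is constant. So the limit has $\lambda=0$, and the sum of the components is a harmonic function tending to infinity at $\partial\Omega_*$. This is impossible. We may therefore write
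$$
U_1=e^\xi\cos t,\quad U_1^*=e^{-\xi}\cos t,\quad U_2=e^\eta\sin t,\quad U_2^*=e^{-\eta}\sin t,\qquad0<t<\tfrac\pi2 .
$$
The target metric is $-dt^2+\cos^2t\,d\xi^2+\sin^2t\,d\eta^2$. Put $A=\cos^2t\,|\nabla\xi|^2$ and $B=\sin^2t\,|\nabla\eta|^2$. The harmonic map equation for $t$, and the conformality relation $\cos^2t\,\xi_z^2+\sin^2t\,\eta_z^2=t_z^2$, give
\begin{equation}\label{teq}
\Delta t=A\tan t-B\cot t,\qquad|A-B|\le|\nabla t|^2 .
\end{equation}

On the original surface put $f_i=2u_i\sum_jc_{ij}u_j\in[0,1]$ and
$$
m=\max_i\ \limsup_{u_i\to\infty}\,\big|f_i-\tfrac12\big| .
$$
In every limit from Step 1, $f_1\circ\Pi_n^{-1}\to\cos^2t$ and $f_2\circ\Pi_n^{-1}\to\sin^2t$. Moreover, one of $u_1\circ\Pi_n^{-1}$ and $u_2\circ\Pi_n^{-1}$ tends to infinity at every point of $\Omega_*$. Hence $|\cos^2t-\frac12|\le m$ on $\Omega_*$.

Now choose an index $i$ and a sequence $x_n$ which realize $m$. After the rotation of indices we have $i\in\{1,2\}$, since the other $u_j(x_n)$ are bounded. So equality holds at $x_*$. If $m>0$, then $t$ attains a maximum greater than $\pi/4$ or a minimum less than $\pi/4$. By \eqref{teq},
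$$
\Delta t\ge-\cot t\,|\nabla t|^2\ \text{ where }t>\tfrac\pi4,\qquad \Delta t\le\cot t\,|\nabla t|^2\ \text{ where }t<\tfrac\pi4 .
$$
By the strong maximum principle, $t$ is constant. Then \eqref{teq} gives $A=B=0$, so the limit map is constant, a contradiction. Thus $m=0$, and $t\equiv\pi/4$ in every limit.

It follows that $\xi,\eta$ are harmonic and $\xi_z^2+\eta_z^2=0$. So $\xi+\ii\eta$ is nonconstant and is holomorphic or antiholomorphic. In particular, it is an open map. To exclude branching, consider
$$
T_n=\frac{(\tilde u_1,\tilde u_2)}{\tilde u_1+\tilde u_2+\tilde u_1^*+\tilde u_2^*}\circ\Pi_n^{-1}.
$$
It maps $\partial P$ monotonically onto the boundary of the triangle with vertices $(1,0)$, $(0,1)$, $(0,0)$. By Lemma \ref{rado}(3), it has positive Jacobian. Its limit is $\Theta(\xi,\eta)$, where
$$
\Theta(\xi,\eta)=\frac{(e^\xi,e^\eta)}{e^\xi+e^\eta+e^{-\xi}+e^{-\eta}} .
$$
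A direct computation shows that $\Theta$ has positive Jacobian. So the limit has open image, and by Lemma \ref{rado}(1) it has positive Jacobian too. Hence $z=\xi+\ii\eta$ is a holomorphic coordinate near $x_*$. In this coordinate the limit surface has
\begin{equation}\label{model}
g=\tfrac12|dz|^2,\qquad Q=-\tfrac1{16}\,dz^4 .
\end{equation}

\textbf{Step 3:} Completeness and conformal type.

Every divergent sequence has a subsequence as above. By \eqref{model}, $\lambda$ and $Q$ have no zeros outside a compact set, and $|Q|^{1/2}/g\to\frac12$. In particular, $Q$ has finitely many zeros.

Suppose a divergent path has finite length, and choose $x_n$ on it tending to its end. The lengths of the remaining parts tend to zero. But each remaining part must leave $\Pi_n^{-1}(B_*)$, where $B_*\Subset\Omega_*$ is a fixed disc about $x_*$. By \eqref{model}, this bounds the lengths from below. The contradiction proves (1), and it follows that $|Q|^{1/2}$ is complete as well.

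We use two facts from \cite[Lemmas 8.5 and 9.6]{Os}. If $f$ is holomorphic on $\D$ with finitely many zeros, then $|f||dz|$ is not complete. If $f$ is holomorphic and has no zeros on $\{R<|z|<\infty\}$, and $|f||dz|$ is complete at infinity, then $f$ has at most a pole there.

Uniformize $\Sigma$ by $\D$ or $\C$. Write $Q=Q_0e^{4\chi}dz^4$, where $Q_0$ is a polynomial of degree $d$ and $\chi$ is holomorphic. The first fact, with $f=e^\chi$, excludes $\D$. The second, with $f=z^de^\chi$, shows that $\chi$ is constant. So $Q$ is a polynomial differential of degree $d$ on $\C$.

\textbf{Step 4:} The degree.

Near $\partial P$ consider the function
$$
\mathcal R=-\frac{(H_z/H)^4\,dz^4}{Q},
$$
which does not depend on the coordinate. Let $x_n$ converge to a point of $\partial P$, and take a subsequence as in Step 1. As $u_j(x_n)$ is bounded for $j\ne1,2$, the limit point is $sp_1+(1-s)p_2$, where $s=\lim(u_1/H)(x_n)$. In $dH/H=\sum\alpha_j\,d\tilde u_j/H$, the terms with $j\ne1,2$ tend to zero after transport by $\Pi_n$. So $dH/H$ at $x_n$ converges to $s\,d\xi+(1-s)\,d\eta$. By \eqref{model},
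$$
\mathcal R(x_n)\to\big(s-\ii(1-s)\big)^4 .
$$
This equals $1$ at both ends of the edge. Hence $\mathcal R$ extends continuously to $\partial P$ and has no zeros near $\partial P$. Its argument decreases by $2\pi$ along each edge, so its winding number along $\partial P$ is $-k$.

Choose a closed topological disc in $P$ outside which $Q$ and $\mathcal R$ have no zeros. For large $r$, the outer boundary of the component of $\{H<r\}$ containing this disc is a smooth Jordan curve, and $\nabla H$ is a nonzero normal field along it. So, in the global coordinate of $\C$, $H_z$ has winding number $-1$ along this curve, and $Q$ has winding number $d$. Therefore $-k=-4-d$. This proves (2).

\textbf{Step 5:} The singular points.

At a point of $Z$, analyticity and \eqref{branch} give $\hat X_{zz}-\frac mz\hat X_z=O(|z|^m)$, where $m\ge1$ is now the order in \eqref{branch}. Since $\la X_z,X_z\ra=\la X_z,X_{zz}\ra=0$, the scalar square of this vector is $\la X_{zz},X_{zz}\ra$. So $Q$ vanishes to order at least two at each point of $Z$, and $Z$ has at most $(k-4)/2$ points.

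Finally, the convex hull property in Proposition \ref{compact} gives $x=\sum(u_i/H)(x)\,p_i$. If $(\la v_i,v_j\ra)$ is invertible, the $v_i$ are linearly independent, so $x$ is a smooth function of $X(x)$. Thus $X$ is an embedding. The span of the $v_i$ is then nondegenerate, so $Z$ is empty by Theorem \ref{main}(3).
\end{proof}

\end{document}
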